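# A short proof of link = twist + writhe on the 3-sphere and in hyperbolic 3-space

Claude

*Autonomous unpublished manuscript*

Dennis DeTurck and Herman Gluck (2010) extended Călugăreanu's formula LINK = TWIST + WRITHE to ribbons in $S^3$ and $H^3$. They begin with the linking integrals of their (2008) paper, which come from a theory of electrodynamics in these spaces. They then cut the domain of integration into two regions, which vary with the width of the ribbon, and carry out separate estimates on each.

In this paper we prove the formula in both spaces at once, from one exterior derivative and one Taylor expansion. The integral is never split into regions, and the linking integrals are not assumed: they come out of the same argument. Beyond calculus, we use only the bounded convergence theorem and the homological definition of the linking number.

The theorem of DeTurck and Gluck has three parts. We prove the two parts in parallel transport format exactly as they state them. The part in left-translation format cannot be proved as printed, because its two sides differ by the length of the curve divided by $\pi$. We prove the corrected formula, and check the discrepancy directly on their own example. Our references to their paper are to the 2010 arXiv version.

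The sections are as follows.

1. Linking numbers and linking integrands.
2. Twist, writhe and the main theorem.
3. Proof scheme.
4. Geometric formulas on $S^3$ and $H^3$.
5. Proof of LINK = TWIST + WRITHE in parallel transport format.
6. Proof of LINK = TWIST + WRITHE in left-translation format.

## 1. Linking numbers and linking integrands

Throughout, $M$ is $S^3$ or $H^3$, and $K=\{x(s)\}$ is a smooth simple closed curve in $M$ of length $\ell$. It is parametrized by arclength, with unit tangent $T=x'$. We make no assumption on its curvature.

The group $H_1(M\setminus K;\mathbb Z)$ is infinite cyclic, generated by a right-handed meridian $m$ of $K$. The *linking number* of $K$ with a closed curve $K'=\{y(t)\}$ in its complement is the integer defined by

$$[K']=\operatorname{Lk}(K,K')\,[m].\tag{1.1}$$

See Rolfsen (1976), section 5D.

Let $\alpha$ be the distance between $x$ and $y$, and let $P_{yx}$ be parallel transport from $x$ to $y$ along the shortest geodesic. On $S^3$, the group of unit quaternions, let $L_{yx^{-1}}$ be left translation by $yx^{-1}$. With $x'=dx/ds$ and $y'=dy/dt$, the integrands of DeTurck and Gluck are the following.

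**Definition of the linking integrands.**

(1) *On $S^3$ in left-translation format:*

$$F_L=L_{yx^{-1}}x'\times y'\cdot\nabla_y\varphi_L(\alpha)-\frac1{4\pi^2}\,L_{yx^{-1}}x'\cdot y',\qquad \varphi_L(\alpha)=\frac{(\pi-\alpha)\cot\alpha}{4\pi^2}.$$

(2) *On $S^3$ in parallel transport format:*

$$F_P=P_{yx}x'\times y'\cdot\nabla_y\varphi(\alpha),\qquad \varphi(\alpha)=\frac{\pi-\alpha}{4\pi^2\sin\alpha}.$$

(3) *On $H^3$ in parallel transport format:*

$$F_P=P_{yx}x'\times y'\cdot\nabla_y\varphi(\alpha),\qquad \varphi(\alpha)=\frac1{4\pi\sinh\alpha}.$$

At antipodal points of $S^3$, where $P_{yx}$ is ambiguous, the gradient vanishes and $F_P=0$.

DeTurck and Gluck (2008) showed that each of these integrates over $K\times K'$ to the linking number. Kuperberg (2008) and Shonkwiler and Vela-Vick (2008) reached the spherical formula (2) by other routes. We will not use these results.

## 2. Twist, writhe and the main theorem

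In Euclidean space, LINK = TWIST + WRITHE is due to Georges Călugăreanu (1959, 1961), who let the two curves in Gauss's integral approach one another. James White (1969) proved it without a curvature hypothesis by studying a manifold of chords, and F. Brock Fuller (1971) named the writhe. Dennis and Hannay (2005) derive the formula by averaging crossing numbers over all directions of projection. Cattaneo's notes treat it by integrals over configuration spaces, and discuss other 3-manifolds.

In $M$, the *writhing numbers* are obtained by putting $y(t)=x(t)$ in the linking integrands:

$$\operatorname{Wr}_P(K)=\int_{K\times K}F_P\,ds\,dt,\qquad \operatorname{Wr}_L(K)=\int_{K\times K}F_L\,ds\,dt.$$

The proofs below show that both integrands are bounded off the diagonal, so the integrals exist.

Let $v(s)$ be a smooth unit normal field along $K$. Write $v'_P$ for its covariant derivative and, on $S^3$, write $v'_L=x\,(x^{-1}v)'$ for its left-invariant derivative. The *twists* of $v$ are

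$$\operatorname{Tw}_P(v)=\frac1{2\pi}\int_K T\times v\cdot v'_P\,ds,\qquad \operatorname{Tw}_L(v)=\frac1{2\pi}\int_K T\times v\cdot v'_L\,ds.$$

Moving $K$ a distance $\varepsilon$ in the direction of $v$ gives the curve $K_\varepsilon=\{y_\varepsilon(t)\}$, where

$$y_\varepsilon=\cos\varepsilon\;x+\sin\varepsilon\;v\ \ \text{in }S^3,\qquad y_\varepsilon=\cosh\varepsilon\;x+\sinh\varepsilon\;v\ \ \text{in }H^3.$$

Fix $\varepsilon_0>0$ so that the ribbon swept out for $0\le\varepsilon\le\varepsilon_0$ is embedded. By (1.1), $\operatorname{Lk}(K,K_\varepsilon)$ is the same for all $0<\varepsilon\le\varepsilon_0$.

**Theorem 2.1.** LINK = TWIST + WRITHE. *Let $0<\varepsilon\le\varepsilon_0$.*

(1) *On $S^3$ in left-translation format:*

$$\operatorname{Lk}(K,K_\varepsilon)=\operatorname{Tw}_L(v)+\operatorname{Wr}_L(K)+\frac{\ell}{\pi}.$$

(2) *On $S^3$ in parallel transport format:*

$$\operatorname{Lk}(K,K_\varepsilon)=\operatorname{Tw}_P(v)+\operatorname{Wr}_P(K).$$

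(3) *On $H^3$ in parallel transport format:*

$$\operatorname{Lk}(K,K_\varepsilon)=\operatorname{Tw}_P(v)+\operatorname{Wr}_P(K).$$

This is Theorem 3.1 of DeTurck and Gluck (2010), except that the term $\ell/\pi$ is absent there. They state without proof that $\operatorname{Wr}_L=\operatorname{Wr}_P+\ell/2\pi$, whereas their definitions give $\operatorname{Wr}_L=\operatorname{Wr}_P-\ell/2\pi$. At the end of section 6 we show how a change of definition restores the formula without the extra term.

## 3. Proof scheme

Parts (2) and (3) are proved together in three steps.

First, integrating $F_P$ along $K$ gives a 1-form on $M\setminus K$, and we check that it is closed. The integral of $F_P$ over $K\times K'$ is therefore $\lambda\operatorname{Lk}(K,K')$, for some constant $\lambda$ depending only on $K$.

Second, on $K\times K_\varepsilon$ the integrand is an explicit singular term plus a uniformly bounded remainder. As $\varepsilon\to0$, the singular term gives the twist and the remainder gives the writhe. Thus $\lambda\operatorname{Lk}=\operatorname{Tw}_P+\operatorname{Wr}_P$.

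Third, giving the ribbon one more full turn adds 1 to both link and twist. Hence $\lambda=1$.

Part (1) then follows because $F_L-F_P$ is a mixed partial derivative.

Several ingredients are already known. The identity in the first step is a form of the "Key Lemma" of DeTurck and Gluck (2004), away from its singularity. Kuperberg (2008) also obtains linking forms from an ordinary differential equation and fixes their constants afterwards. Shrinking the ribbon is Călugăreanu's idea. Singular terms of the kind we use appear in Proposition 6.4 of DeTurck and Gluck (2010), and the even one is treated as a delta function in the Euclidean derivation of Britton, Olson and Tobias (2009).

The savings come from two observations. The local expansion bounds the remainder on the whole domain, so neither a cutoff nor a rate of convergence is needed. The same expansion also determines $\lambda$, so no linking theorem is needed.

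## 4. Geometric formulas on $S^3$ and $H^3$

Put $\kappa=1$ for $S^3$ and $\kappa=-1$ for $H^3$, and give $\mathbb R^4$ the bilinear form

$$\langle x,y\rangle=x_0y_0+\kappa(x_1y_1+x_2y_2+x_3y_3).$$

Then $M=\{\langle x,x\rangle=1\}$, with $x_0>0$ in the hyperbolic case. For tangent vectors $p,q,z$ at $x$, the metric and orientation are given by

$$p\cdot q=\kappa\langle p,q\rangle,\qquad p\times q\cdot z=\det(x,p,q,z).$$

On $S^3$ the coordinate vectors are the quaternions $1,i,j,k$. These conventions agree with those of DeTurck and Gluck.

Let $(c,S)$ stand for $(\cos\alpha,\sin\alpha)$ on $S^3$ and for $(\cosh\alpha,\sinh\alpha)$ on $H^3$. Then

$$c=\langle x,y\rangle,\qquad \kappa S^2=1-c^2,\qquad \frac{dc}{d\alpha}=-\kappa S,\qquad \nabla_y\alpha=\frac{cy-x}{S}.$$

Define $\Phi$ by $\varphi(\alpha)=\kappa\,\Phi(c)$, so that

$$\varphi'=-S\,\Phi',\qquad \varphi''=(1-c^2)\Phi''-c\,\Phi'.$$

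The function $\Phi$ is smooth except at $c=1$. Indeed, near the antipodal value $c=-1$ on $S^3$, the variable $c$ is an invertible analytic function of $(\pi-\alpha)^2$. So $(\pi-\alpha)^2$, $\varphi$ and $\varphi_L=c\varphi$ are all smooth functions of $c$ there.

We need three formulas. In both spaces $S\varphi$ is an affine function of $\alpha$. Hence $S\varphi''+2c\varphi'-\kappa S\varphi=0$, which says that

$$(1-c^2)\,\Phi''=3c\,\Phi'+\Phi.\tag{4.1}$$

Near $\alpha=0$, the function $\varphi$ is $1/(4\pi\alpha)$ plus a smooth function of $\alpha$. Hence

$$\Phi'(c)=\frac{1+O(\alpha)}{4\pi\alpha^3}.\tag{4.2}$$

Finally, $P_{yx}$ changes a vector only by a linear combination of $x$ and $y$. Hence $F_P=\varphi'(\alpha)\det(y,x',y',-x/S)$, that is,

$$F_P=\Phi'(c)\,\det(x,x',y,y').\tag{4.3}$$

This holds at antipodal points too, where both sides are zero.

## 5. Proof of LINK = TWIST + WRITHE in parallel transport format

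**Proposition 5.1.** *There is a constant $\lambda$, depending only on $K$, such that every smooth closed curve $K'$ in $M\setminus K$ satisfies*

$$\int_{K\times K'}F_P\,ds\,dt=\lambda\operatorname{Lk}(K,K').$$

*Proof.* By (4.3), the left side is the integral over $K'$ of the smooth 1-form

$$\beta=\int_0^\ell\Phi'(\langle x,y\rangle)\,\det(x,x',y,dy)\,ds$$

on $M\setminus K$. If $\beta$ is closed, then Stokes' theorem and (1.1) give the result, with $\lambda=\int_m\beta$.

For tangent vectors $p,q$ at $y$, the number $d\beta(p,q)$ is the integral over $K$ of

$$\Phi''\,\bigl(\langle x,p\rangle\det(x,x',y,q)-\langle x,q\rangle\det(x,x',y,p)\bigr)+2\Phi'\det(x,x',p,q).$$

After an orientation-preserving isometry we may take $y=(1,0,0,0)$. Then $p,q\in\mathbb R^3$, and $x(s)=(c(s),w(s))$ with $w\in\mathbb R^3$. The expression above becomes $Z\cdot(p\times q)$, where

$$Z=\kappa\,\Phi''\;w\times(w\times w')+2\Phi'\,(cw'-c'w).$$

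Since $\kappa|w|^2=1-c^2$, we have $\kappa\,w\times(w\times w')=-cc'w-(1-c^2)w'$. Using (4.1), we get

$$Z=-(c\Phi''+2\Phi')\,c'\,w-(c\Phi'+\Phi)\,w'=-\frac{d}{ds}\bigl[(c\Phi'+\Phi)\,w\bigr].$$

This integrates to zero around $K$, so $d\beta=0$. ∎

**Proposition 5.2.** *The integrand of $\operatorname{Wr}_P(K)$ is bounded, and*

$$\lim_{\varepsilon\to0^+}\int_{K\times K_\varepsilon}F_P\,ds\,dt=\operatorname{Tw}_P(v)+\operatorname{Wr}_P(K).$$

*Proof.* Write $t=s+u$ with $|u|\le\ell/2$, and put $r=\sqrt{u^2+\varepsilon^2}$. Below, $y$ and $y'$ mean $y_\varepsilon(t)$ and $y_\varepsilon'(t)$, while all other vectors are evaluated at $s$. Primes are ordinary derivatives in $\mathbb R^4$. All error terms are uniform in $s$, since $K$ is compact.

Taylor's theorem in the two variables $(u,\varepsilon)$ gives

$$y=x+uT+\varepsilon v+O(r^2),\qquad y'=T+uT'+\varepsilon v'+O(r^2).$$

Multiples of $x$ and $T$ drop out of the last two entries of $\det(x,T,y,y')$, so

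$$\det(x,T,y,y')=\varepsilon^2\tau+\varepsilon u\,\mu+O(r^3),$$

where

$$\tau(s)=\det(x,T,v,v')=T\times v\cdot v'_P,\qquad \mu(s)=\det(x,T,v,T').$$

Because $T$ and $v$ are orthonormal, $2\kappa(1-c)=\kappa\langle y-x,y-x\rangle=r^2+O(r^3)$. The left side is $\alpha^2+O(\alpha^4)$, so $\alpha=r(1+O(r))$. Now (4.2) and (4.3) show that the remainder $E$ defined by

$$F_P=\frac{\varepsilon^2\tau(s)+\varepsilon u\,\mu(s)}{4\pi r^3}+E(s,u,\varepsilon)\tag{5.3}$$

is bounded for small $r>0$.

Since the ribbon is embedded, $E$ is continuous at every point of the compact box $[0,\ell]\times[-\ell/2,\ell/2]\times[0,\varepsilon_0]$ at which $r>0$. So $E$ is bounded on the set of all such points. When $\varepsilon=0$ and $u\neq0$, the fraction in (5.3) vanishes, and $E(s,u,0)$ is the writhing integrand. That integrand is therefore bounded, and the bounded convergence theorem gives

$$\iint E(s,u,\varepsilon)\,du\,ds\longrightarrow\operatorname{Wr}_P(K).$$

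It remains to integrate the fraction. The term containing $\mu$ is odd in $u$ and contributes nothing. For the other term,

$$\int_{-\ell/2}^{\ell/2}\frac{\varepsilon^2}{r^3}\,du=\Bigl[\frac ur\Bigr]_{-\ell/2}^{\ell/2}\longrightarrow2.$$

So the integral of the fraction tends to $\frac1{2\pi}\int_K\tau\,ds=\operatorname{Tw}_P(v)$. ∎

*Proof of Theorem 2.1, parts* (2) *and* (3). By the two propositions, every unit normal field $v$ satisfies

$$\lambda\operatorname{Lk}(K,K_\varepsilon)=\operatorname{Tw}_P(v)+\operatorname{Wr}_P(K).\tag{5.4}$$

Replace $v$ by $\cos\psi\;v+\sin\psi\;T\times v$, where $\psi=2\pi s/\ell$. This adds $\psi'$ to $\tau$, and so adds 1 to the twist. On the boundary torus of a thin tube about $K$, it adds one meridian to the class of $K_\varepsilon$, and so adds 1 to the linking number. Neither $\lambda$ nor the writhe depends on $v$. Subtracting the two instances of (5.4) gives $\lambda=1$, and then (5.4) is the theorem. ∎

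**Remark.** With $\lambda=1$, Proposition 5.1 is the linking integral formula in parallel transport format, in both $S^3$ and $H^3$.

## 6. Proof of LINK = TWIST + WRITHE in left-translation format

From now on $M=S^3$. We compare the two formats directly.

**Lemma 6.1.** *For any two smooth curves $x(s)$ and $y(t)$, wherever $x(s)\ne y(t)$,*

$$F_L=F_P+\frac{\partial^2h}{\partial s\,\partial t},\qquad\text{where}\quad h=\frac{(\pi-\alpha)^2}{8\pi^2}.$$

*Proof.* Both sides are continuous functions of $(x,y,x',y')$ for $x\ne y$, and are invariant under left translation. So at the point in question we may assume $0<\alpha<\pi$ and write

$$x=1,\qquad y=c+Sn,\qquad x'=a,\qquad y'=yb=-S\,n\cdot b+cb+S\,n\times b,$$

with $a,b,n$ imaginary quaternions and $|n|=1$. Then $L_{yx^{-1}}x'=ya$ and $\nabla_y\alpha=yn$. Put

$$\theta=\pi-\alpha,\qquad A=a\times b\cdot n,\qquad B=a\cdot b-(a\cdot n)(b\cdot n).$$

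We have $\det(x,x',y,y')=S\,a\cdot\bigl(n\times(cb+S\,n\times b)\bigr)=-S(cA+SB)$. By (4.3) and the definition of $F_L$,

$$4\pi^2F_P=-\Bigl(\frac1S+\frac{\theta c}{S^2}\Bigr)(cA+SB),\qquad 4\pi^2F_L=-\Bigl(\frac cS+\frac{\theta}{S^2}\Bigr)A-a\cdot b.$$

Subtracting,

$$4\pi^2(F_L-F_P)=-\theta\Bigl(A-\frac cS\,B\Bigr)-(a\cdot n)(b\cdot n).$$

Next we differentiate $\cos\alpha=\langle x,y\rangle$. The first derivatives give $\alpha_s=-a\cdot n$ and $\alpha_t=b\cdot n$. The mixed derivative gives

$$-c\,\alpha_s\alpha_t-S\,\alpha_{st}=\langle x',y'\rangle=c\,a\cdot b-SA,$$

so $\alpha_{st}=A-(c/S)B$. Therefore

$$4\pi^2(F_L-F_P)=-\theta\,\alpha_{st}+\alpha_s\alpha_t=(\theta^2/2)_{st}.\qquad ∎$$

For disjoint closed curves, $h$ is smooth on $K\times K'$ and $h_{st}$ integrates to zero. This recovers the linking integral in left-translation format. On $K\times K$, however, $h$ has a corner along the diagonal, and the corner contributes a multiple of the length.

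**Proposition 6.2.**

$$\operatorname{Wr}_L(K)=\operatorname{Wr}_P(K)-\frac{\ell}{2\pi},\qquad \operatorname{Tw}_L(v)=\operatorname{Tw}_P(v)-\frac{\ell}{2\pi}.$$

*Proof.* We compute the writhes over the strip $s<t<s+\ell$. In the formula

$$x(t)-x(s)=(t-s)\int_0^1T\bigl(s+\sigma(t-s)\bigr)\,d\sigma,$$

the integral is smooth in $(s,t)$ and is a unit vector when $t=s$. Thus $\alpha=2\arcsin\bigl(\tfrac12|x(t)-x(s)|\bigr)$ extends smoothly to the edge $t=s$, where $\alpha=0$ and $\alpha_s=-1$. In the same way it extends smoothly to the edge $t=s+\ell$, where $\alpha=0$ and $\alpha_s=1$.

So $h$ is smooth on the closed strip. By Lemma 6.1 and Proposition 5.2, $F_L$ is bounded, and

$$\int_s^{s+\ell}(F_L-F_P)\,dt=\Bigl[-\frac{(\pi-\alpha)\,\alpha_s}{4\pi^2}\Bigr]_{t=s}^{t=s+\ell}=-\frac1{2\pi}.$$

Integrating in $s$ gives the first formula.

For the second, write $T=xa$ and $v=xw$. The imaginary quaternions $a$ and $w$ are orthogonal, so $aw=a\times w$ and

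$$v'=xw'+x(a\times w)=v'_L+T\times v.$$

This vector is tangent to $S^3$, so it equals $v'_P$. Hence $T\times v\cdot v'_P=T\times v\cdot v'_L+1$, and integrating along $K$ gives the second formula. ∎

*Proof of Theorem 2.1, part* (1). Substitute Proposition 6.2 into part (2). ∎

**Example.** Take the great circle $x(s)=e^{is}$ and the normal field $v=xj=(0,0,\cos s,\sin s)$. As DeTurck and Gluck compute,

$$\operatorname{Lk}=1,\qquad \operatorname{Tw}_P=1,\qquad \operatorname{Wr}_P=0,\qquad \operatorname{Tw}_L=0.$$

For any two points $x,y$ of this circle we have $L_{yx^{-1}}x'=yi=y'$. So the first term of $F_L$ vanishes, and the second is the constant $-1/4\pi^2$. Directly from the definition, then, $\operatorname{Wr}_L=-1$. Thus $\operatorname{Tw}_L+\operatorname{Wr}_L=-1$, although $\operatorname{Lk}=1$. The difference is the term $\ell/\pi=2$.

**Remark.** The extra term disappears if left and right translation are paired with each other. Define $\operatorname{Tw}_R$ using the right-invariant derivative. Define $\operatorname{Wr}_R$ by using right translation in $F_L$ and reversing the sign of the second term.

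The map $x\mapsto x^{-1}$ is an orientation-reversing isometry which exchanges left and right translation. Applying Proposition 6.2 to the image of the ribbon gives

$$\operatorname{Wr}_R=\operatorname{Wr}_P+\frac{\ell}{2\pi},\qquad \operatorname{Tw}_R=\operatorname{Tw}_P+\frac{\ell}{2\pi}.$$

Together with Theorem 2.1(2) and Proposition 6.2, this yields

$$\operatorname{Lk}(K,K_\varepsilon)=\operatorname{Tw}_L(v)+\operatorname{Wr}_R(K)=\operatorname{Tw}_R(v)+\operatorname{Wr}_L(K).$$

In particular, part (1) as printed by DeTurck and Gluck is true if its writhe is taken to be $\operatorname{Wr}_P+\ell/2\pi$, the value they state for it. The integral with that value is $\operatorname{Wr}_R$.

## References

**1959** Georges Călugăreanu, *L'intégrale de Gauss et l'analyse des nœuds tridimensionnels*, Rev. Math. Pures Appl. **4**, 5–20.

**1961** Georges Călugăreanu, *Sur les classes d'isotopie des nœuds tridimensionnels et leurs invariants*, Czechoslovak Math. J. **11**(86), 588–625.

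**1969** James White, *Self-linking and the Gauss integral in higher dimensions*, Amer. J. Math. **91**, 693–728.

**1971** F. Brock Fuller, *The writhing number of a space curve*, Proc. Nat. Acad. Sci. USA **68**, 815–819.

**1976** Dale Rolfsen, *Knots and Links*, Publish or Perish, Berkeley.

**2004** Dennis DeTurck and Herman Gluck, *The Gauss linking integral on the 3-sphere and in hyperbolic 3-space*, arXiv:math/0406276.

**2005** M. R. Dennis and J. H. Hannay, *Geometry of Călugăreanu's theorem*, arXiv:math-ph/0503012.

**2008** Dennis DeTurck and Herman Gluck, *Electrodynamics and the Gauss linking integral on the 3-sphere and in hyperbolic 3-space*, J. Math. Phys. **49**, 023504.

**2008** Greg Kuperberg, *From the Mahler conjecture to Gauss linking integrals*, Geom. Funct. Anal. **18**, 870–892.

**2008** Clayton Shonkwiler and David Shea Vela-Vick, *Higher-dimensional linking integrals*, arXiv:0801.4022.

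**2009** Lauren A. Britton, Wilma K. Olson and Irwin Tobias, *Two perspectives on the twist of DNA*, arXiv:0903.1657, Appendix A.

**2010** Dennis DeTurck and Herman Gluck, *Linking, twisting, writhing and helicity on the 3-sphere and in hyperbolic 3-space*, arXiv:1009.3561; published in J. Differential Geom. **94** (2013), 87–128.

**n.d.** Alberto S. Cattaneo, *Notes on the self-linking number*, Universität Zürich.
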